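\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\Backward}{\textup{\textsc{Backward}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Rent, Lease or Buy, in Reverse]{Rent, Lease or Buy, in Reverse:\\
A Short Proof for Randomized Multislope Ski Rental}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{competitive analysis; ski rental; randomized algorithms}

\begin{abstract}
In Multislope Ski Rental, a resource is needed for an unknown length of
time and is offered under $k+1$ plans, each with a purchase price and a
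rental rate. An instance is \emph{additive} if an upgrade costs the
difference between the two prices. Lotker, Patt-Shamir and Rawitz showed
that for every additive instance, a randomized strategy whose competitive
ratio is within $\eps$ of the best possible can be found in
$O(k\log\frac1\eps)$ time. We give a short, self-contained proof of this
theorem. The strategy is built backward in time, and one inequality at time
$0$ then decides whether a given ratio is achievable. Optimality follows
from a direct comparison with an arbitrary strategy, with no reduction to a
normal form and no continuity assumption.
\end{abstract}

\maketitle

\section{Introduction}

A user who does not know how long a resource will be needed must weigh
paying now against paying as time goes by. In classical Ski Rental the only
choices are to rent and to buy. The best competitive ratio is then $2$ for
deterministic strategies~\cite{KMRS88} and $\frac{e}{e-1}$ for randomized
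ones~\cite{KMMO94}.

\emph{Multislope Ski Rental} adds options between these two. There are
$k+1$ \emph{slopes}, and holding slope $i$ for $t$ time units costs
$b_i+r_it$. The user may upgrade to a slope with a higher price and a lower
rate at any moment, until an adversary ends the game. We consider the
\emph{additive} model, where an upgrade from $i$ to $j$ costs $b_j-b_i$.

The best randomized competitive ratio $c^*$ now depends on the instance.
The main theorem of Lotker, Patt-Shamir and Rawitz~\cite{LPR08} says that a
$(c^*+\eps)$-competitive strategy can be computed in $O(k\log\frac1\eps)$
time. Their proof narrows down the strategies in stages. It admits only
those whose state probabilities have finitely many discontinuities, and
passes to continuous ones (a step stated without proof). An iterated
exchange argument makes the strategy \emph{prudent}, so that it mixes at
most two adjacent slopes at a time. A further step makes it \emph{tight},
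so that it spends as fast as a target ratio $c$ allows. Finally, the tight
strategy is traced forward from time $0$, by a procedure that may get stuck
if $c$ is too small.

\paragraph{Our results.}
We prove the same theorem (Theorem~\ref{thm:main}) without these
reductions. Two facts take their place.
\begin{itemize}
\item No strategy is cheaper than a prudent one by a fixed positive amount
  at all times (Lemma~\ref{lem:unbeatable}).
\item If the equation ``spend $c$ times as fast as the offline optimum'' is
  solved \emph{backward} in time, it yields a legal prudent strategy for
  every $c\ge1$. Either this strategy is $c$-competitive, or it costs
  exactly $c$ times the optimum plus a positive constant
  (Lemmas~\ref{lem:backward} and~\ref{lem:test}).
\end{itemize}
In the second case, the first fact shows that no strategy is
$c$-competitive. Thus one construction gives both the upper and the lower
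bound, and binary search on $c$ completes the proof. The argument covers
all randomized strategies and relies on no earlier result about ski rental.

The direction matters because purchases cannot be undone, so a strategy can
spend at a prescribed rate only while its rent is at most that rate. Going
forward, this needs a separate argument.%
\footnote{In \cite[Section~4.1]{LPR08} it is deduced from the assertion
that a $c$-competitive prudent strategy pays rent at a rate at most $c$
times the derivative of the offline cost. This does not hold for all such
strategies. In the classical problem with unit price and unit rate, buying
at a uniform time in $[1,2]$ is $3$-competitive, yet it pays rent while the
offline cost is constant. The theorem itself is unaffected.}
Going backward it is immediate: the rent approaches the prescribed rate
from below, and that rate only grows.

\paragraph{Related Work.}
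The closest work is~\cite{LPR08}. From it we take profiles and prudence,
rounding with one uniform random variable, the linear differential equation
with its solution in $O(k)$ pieces, and the binary search. A journal version
appeared as~\cite{LPR12}. We have not consulted its text, and our
comparisons refer to~\cite{LPR08}. We know of no other proof of the theorem.

Irani et al.~\cite{IGS02} give the $2$-competitive strategy with which we
start the search, and Augustine et al.~\cite{AIS04} compute a near-optimal
deterministic strategy for a given instance. Hu and Xu~\cite{HX17} improve
the closed-form upper bound on $c^*$, and Antoniadis et
al.~\cite{ACEPS21} study the additive model with predictions. For
non-additive instances, which we do not treat, the worst-case ratio is $e$
with randomization~\cite{LPR08,ACR17} and $4$ without it~\cite{Meng26}.

The general principles behind our proof are old. In statistical decision
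theory, a rule of constant risk that cannot be uniformly improved is
minimax (see~\cite{Fer67}). Lemma~\ref{lem:unbeatable} is a comparison
argument of Gr\"onwall type. Buying only what is needed to protect a target
ratio is in the spirit of the threat-based policies of El-Yaniv et
al.~\cite{EFKT01}. Ai et al.~\cite{Ai14} solve multi-shop ski rental with a
piecewise exponential strategy of constant ratio, whose coefficients are
likewise derived from the last piece.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} recalls a
simple strategy that bounds the range of the search.
Section~\ref{sec:main} proves the theorem.

\section{Problem Statement and a Preliminary Observation}
\label{sec:model}

An instance consists of prices $0\le b_0<\dots<b_k$ and rates
$r_0>\dots>r_k\ge0$, where $k\ge1$. A \emph{deterministic strategy} is a
sequence $0\le t_1\le\dots\le t_k\le\infty$. It starts in slope $0$ and
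moves from slope $i-1$ to slope $i$ at time $t_i$, where $t_i=\infty$ means
never. A \emph{randomized strategy} is any probability distribution over
such sequences. Its \emph{profile} $p$ gives the probability $p_i(t)$ of
being in slope $i$ at time $t$, counting the moves made at time $t$. Each
$p_i$ is a difference of two bounded monotone functions, so the integrals
below exist. The expected buying cost, rental rate and total cost are
\[
B_p(t)=\sum_i p_i(t)\,b_i,\qquad
R_p(t)=\sum_i p_i(t)\,r_i,\qquad
X_p(t)=B_p(t)+\int_0^t R_p(z)\,dz .
\]
We use the same letter for a strategy and its profile. The offline cost is
$\opt(t)=\min_i(b_i+r_it)$, and $p$ is \emph{$c$-competitive} if
$X_p(t)\le c\cdot\opt(t)$ for all $t\ge0$. Let $c^*$ be the infimum of the
values $c$ for which such a strategy exists. Running times count arithmetic
operations, comparisons, exponentials and logarithms of reals at unit cost,
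as is also needed for the algorithm of~\cite{LPR08}.

Our strategies use only the slopes that attain $\opt$ on an interval of
positive length. These include the first and the last slope, and since the
lines are sorted, the usual stack scan for a lower envelope finds them in
$O(k)$ time. From now on the indices $0,\dots,k$ refer to these slopes.
Skipping the others costs nothing in the additive model, and \emph{the
strategies we compete against may still use them}. Put
\[
s_0=0,\qquad s_i=\frac{b_i-b_{i-1}}{r_{i-1}-r_i}\quad(1\le i\le k),\qquad
s_{k+1}=\infty .
\]
Then $s_0<s_1<\dots<s_k$, and slope $j$ is optimal from time $s_j$ to time
$s_{j+1}$. We write $\opt'$ for the right derivative of $\opt$. It equals
$r_j$ on $[s_j,s_{j+1})$, so it is non-increasing.

Apart from $B_q\ge0$, the following is all we need to know about a
competing strategy $q$.

\begin{observation}
\label{obs:line}
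For every strategy $q$, time $t$ and index $1\le i\le k$,
\[
B_q(t)+s_iR_q(t)\ \ge\ \opt(s_i).
\]
Equality holds if $q(t)$ is supported on the slopes $i-1$ and $i$.
\end{observation}

\begin{proof}
A slope of price $b$ and rate $r$ satisfies $b+s_ir\ge\opt(s_i)$, with
equality for the slopes $i-1$ and $i$. Average according to $q(t)$.
\end{proof}

\section{A $2$-Competitive Strategy}
\label{sec:two}

We first bound $c^*$, using the strategy of~\cite{IGS02} that follows the
offline optimum.

\begin{lemma}
\label{lem:two}
The deterministic strategy $t_i=s_i$ is $2$-competitive, and $1\le c^*\le2$.
\end{lemma}

\begin{proof}
This strategy pays rent at rate $\opt'$, so its total rent by time $t$ is
at most $\opt(t)$. If it is then in slope $j$, its buying cost is
$b_j\le b_j+r_jt=\opt(t)$. For the lower bound, any strategy that holds a
slope of price $b$ and rate $r$ at time $t>0$ has paid at least
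$b+rt\ge\opt(t)>0$.
\end{proof}

\section{An Optimal Randomized Algorithm}
\label{sec:main}

We begin by showing that a prudent profile cannot be beaten by a constant,
and that such a profile can be specified by its rental rate alone. We then
construct a suitable rental rate for each $c$, and read off from it whether
$c$ is achievable.

\subsection{Prudent Profiles}

\begin{definition}[\cite{LPR08}]
A profile $p$ is \emph{prudent} if for every $t$ there is an index
$1\le i\le k$ such that $p(t)$ is supported on the slopes $i-1$ and $i$.
\end{definition}

Intuitively, a strategy that stays ahead of a prudent one must start by
buying less. It then pays more rent, so to stay ahead it must fall further
behind in buying. This cannot go on for long, because prices are bounded.

\begin{lemma}
\label{lem:unbeatable}
Let $p$ be prudent, let $q$ be any strategy, and let $\delta>0$. Then
$X_q(t)>X_p(t)-\delta$ for some $t\le T$, where $T=b_ks_k/\delta$.
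\end{lemma}

\begin{proof}
Suppose that $X_q\le X_p-\delta$ on $[0,T]$, and consider the continuous
function
\[
D(t)=\delta+\int_0^t\bigl(R_q(z)-R_p(z)\bigr)\,dz .
\]
Let $t\le T$, and let $p(t)$ be supported on $i-1$ and $i$. Then
\begin{equation}
\label{eq:compare}
D(t)\ \le\ B_p(t)-B_q(t)\ \le\ s_i\bigl(R_q(t)-R_p(t)\bigr).
\end{equation}
The first inequality restates our supposition. The second is
Observation~\ref{obs:line}, which holds for $p$ with equality.

By~\eqref{eq:compare}, the integrand is at least $D(t)/s_k$ wherever
$D(t)>0$. Hence $D$ has no zero in $[0,T]$: before the first zero the
integrand would be positive, so the value of $D$ at that zero would be at
least $\delta$. The integrand is therefore positive on all of $[0,T]$. It
follows that $D\ge\delta$ there, and so the integrand is at least
$\delta/s_k$. This gives $D(T)\ge\delta+b_k$, whereas \eqref{eq:compare}
gives $D(T)\le B_p(T)\le b_k$.
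\end{proof}

Next we turn a rental rate into a strategy.

\begin{lemma}
\label{lem:round}
For every continuous non-increasing function $R:[0,\infty)\to[r_k,r_0]$
there is a strategy whose profile $p$ is prudent and continuous, and
satisfies $R_p=R$ and
\begin{equation}
\label{eq:buy}
B_p(t)=\opt(s_i)-s_iR(t)\qquad\text{whenever } r_i\le R(t)\le r_{i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Draw $U$ uniformly from $(0,1)$. Let $t_i$ be the first time at which
$R(t)\le r_{i-1}-U(r_{i-1}-r_i)$, or $\infty$ if there is none. The $i$th
threshold lies in $(r_i,r_{i-1})$, so $t_1\le\dots\le t_k$. If
$r_i\le R(t)\le r_{i-1}$, then at time $t$ the strategy is in slope $i$
with probability $\frac{r_{i-1}-R(t)}{r_{i-1}-r_i}$, and in slope $i-1$
otherwise. Thus $p$ is prudent and continuous, and $R_p=R$.
Eq.~\eqref{eq:buy} is the equality case of Observation~\ref{obs:line}.
\end{proof}

\subsection{Constructing Optimal Strategies Backward}

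Fix $c\ge1$. By~\eqref{eq:buy}, while $R$ is between $r_i$ and $r_{i-1}$,
the strategy of Lemma~\ref{lem:round} spends money at rate $R-s_iR'$. On
$(s_j,s_{j+1})$ we would therefore like to have
\begin{equation}
\label{eq:ode}
R(z)-s_iR'(z)=c\,r_j .
\end{equation}
The solutions are $R(z)=c\,r_j+\Gamma e^{z/s_i}$ with $\Gamma$ constant.
After time $s_k$ the only bounded solution is the constant $c\,r_k$.
Algorithm~\ref{alg:back} starts from this value and extends $R$ to the
left, until it reaches time $0$ or the largest rate $r_0$.

\begin{algorithm}[ht]
\caption{-- $\Backward(c)$: constructs a rental rate $R$ for the ratio $c\ge1$}
\label{alg:back}
\begin{algorithmic}[1]
\STATE $t\gets s_k$; \ $R(z)\gets\min\{c\,r_k,\,r_0\}$ for $z\ge s_k$
\WHILE{$t>0$ and $R(t)<r_0$}
  \STATE Let $i$ and $j$ satisfy $r_i\le R(t)<r_{i-1}$ and $s_j<t\le s_{j+1}$
  \STATE Let $f(z)=c\,r_j-\bigl(c\,r_j-R(t)\bigr)\,e^{(z-t)/s_i}$
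  \STATE $u\gets\min\{z\in[s_j,t] : f(z)\le r_{i-1}\}$
  \STATE $R(z)\gets f(z)$ for $u\le z<t$; \ $t\gets u$
\ENDWHILE
\STATE $R(z)\gets r_0$ for $0\le z<t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:backward}
Let $c\ge1$.
\begin{enumerate}
\item $\Backward(c)$ runs in $O(k)$ time and produces a continuous
  non-increasing function $R:[0,\infty)\to[r_k,r_0]$.
\item Let $p$ be the strategy obtained from $R$ by Lemma~\ref{lem:round}.
  Then $X_p-c\cdot\opt$ is non-increasing, and it is constant if
  $R(0)<r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that the current time $t$ always satisfies
\begin{equation}
\label{eq:inv}
R(t)\le c\cdot\opt'(t).
\end{equation}
This holds after line~1, where also $R(t)\in[r_k,r_0]$. Consider an
iteration that starts with~\eqref{eq:inv}. Since $\opt'(t)\le r_j$, we have
$c\,r_j-R(t)\ge0$, so $f$ is non-increasing and at most $c\,r_j$. Since
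$f(t)=R(t)<r_{i-1}$ and $s_j<t$, we have $s_j\le u<t$. Hence
$f(u)\le c\,r_j=c\cdot\opt'(u)$, which proves the claim. We also see that
the new piece is non-increasing, joins the previous one continuously, and
has values in $[r_i,r_{i-1}]$. The loop ends with $t=0$ or $R(t)=r_0$, so
line~8 preserves continuity and monotonicity.

If $f(s_j)\le r_{i-1}$ then $u=s_j$. Otherwise $f(u)=r_{i-1}$, and $u$ is
found by taking one logarithm. So from one iteration to the next, one or
both of $i$ and $j$ drop by one, and they change in no other way. There are
thus at most $2k$ iterations, each taking constant time once the first $i$
has been found.

(2) The function $X_p-c\cdot\opt$ is continuous, so it suffices to compare
$X_p'$ with $c\cdot\opt'$ inside each of the finitely many pieces. A piece
built in the loop solves~\eqref{eq:ode}, so there $X_p'=c\cdot\opt'$
by~\eqref{eq:buy}. On the pieces of lines~1 and~8, $R$ is constant, so
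$X_p'=R$. For line~1 this is at most $c\,r_k=c\cdot\opt'$. For line~8, if
$z$ is smaller than the final value of $t$, then \eqref{eq:inv} gives
$R(z)=R(t)\le c\cdot\opt'(t)\le c\cdot\opt'(z)$.

Finally, if $R(0)<r_0$ then $R<r_0$ everywhere. The piece of line~8 is then
empty and the value in line~1 is $c\,r_k$, so $X_p'=c\cdot\opt'$ on every
piece.
\end{proof}

Whether $c$ is achievable can now be decided at time $0$.

\begin{lemma}
\label{lem:test}
Let $c\ge1$ and let $p$ be as in Lemma~\ref{lem:backward}. If
$B_p(0)\le c\,b_0$, then $p$ is $c$-competitive. Otherwise, no strategy is
$c$-competitive.
\end{lemma}

\begin{proof}
Let $\delta=B_p(0)-c\,b_0$, the value of $X_p-c\cdot\opt$ at time $0$. If
$\delta\le0$, then $p$ is $c$-competitive because this function is
non-increasing. If $\delta>0$, then $B_p(0)>b_0$, so $p_0(0)<1$ and
$R(0)<r_0$. Lemma~\ref{lem:backward} then gives $X_p-\delta=c\cdot\opt$ at
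all times. By Lemma~\ref{lem:unbeatable}, every strategy $q$ has
$X_q(t)>c\cdot\opt(t)$ for some $t$.
\end{proof}

The theorem of Lotker, Patt-Shamir and Rawitz follows.

\begin{theorem}
\label{thm:main}
Given an additive instance with $k+1$ slopes and $0<\eps\le\frac12$, one
can compute in $O(k\log\frac1\eps)$ time a $(c^*+\eps)$-competitive
strategy, where $c^*$ is the optimal randomized competitive ratio of the
instance.
\end{theorem}

\begin{proof}
We maintain numbers $\ell\le c^*\le h$ and an $h$-competitive strategy.
Lemma~\ref{lem:two} provides them with $\ell=1$ and $h=2$. In each round we
run $\Backward(c)$ for $c=(\ell+h)/2$ and compute $B_p(0)$
from~\eqref{eq:buy}, in $O(k)$ time. If $B_p(0)\le c\,b_0$, we set
$h\gets c$ and keep $p$. Otherwise we set $\ell\gets c$. By
Lemma~\ref{lem:test}, the invariant is preserved. After
$\lceil\log_2\frac1\eps\rceil$ rounds, $h\le\ell+\eps\le c^*+\eps$.

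A strategy $p$ is stored as the list of the $O(k)$ pieces of $R$. Given the
random number $U$, one pass over this list yields its transition times.
\end{proof}

We close with three remarks that the proof does not need.

\paragraph{The case of two slopes.}
When $b_0=0$, the test of Lemma~\ref{lem:test} just asks whether
$R(0)=r_0$. For $k=1$ this reads $c\,r_0-c\,(r_0-r_1)/e\ge r_0$. Hence
$c^*=e/(e-1+r_1/r_0)$, which recovers the ratios of~\cite{KMMO94,LPR08b}
together with their lower bounds.

\paragraph{The optimum is attained.}
Suppose that the test fails for $c$, with $\delta=B_p(0)-c\,b_0>0$.
Lemma~\ref{lem:unbeatable}, applied with $\delta/2$, shows that every
strategy $q$ has $X_q(t)>c\cdot\opt(t)+\delta/2$ at some time
$t\le T=2b_ks_k/\delta$. So $c^*\ge c+\delta/(2\,\opt(T))>c$. The test
therefore succeeds for $c^*$, and $\Backward(c^*)$ yields an exactly optimal
strategy.

\paragraph{Finite transition times.}
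If $r_k=0$, our strategies make all their moves by time $s_k$. If $r_k>0$
they may never reach the last slope, as in~\cite{LPR08}. Should finite
times be required, replace each $t_i$ by $\min\{t_i,\,b_k/(\eps r_k)\}$.
This changes the cost only for $t\ge b_k/(\eps r_k)$, and adds at most
$b_k\le\eps\,r_kt\le\eps\cdot\opt(t)$. After halving $\eps$,
Theorem~\ref{thm:main} holds under this requirement too.

\end{document}
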